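\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}

\newcommand{\BR}{\mathrm{BR}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\NU}{\mathrm{NU}}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\coDA}{\mathrm{coDA}}
\newcommand{\FO}{\mathrm{FO}^2}
\newcommand{\Lmu}{\mathrm{L}_\mu}
\newcommand{\Xg}{\operatorname{X^g}}
\newcommand{\Xc}{\operatorname{X^c}}
\newcommand{\Yg}{\operatorname{Y^g}}
\newcommand{\Yc}{\operatorname{Y^c}}
\newcommand{\Fg}{\operatorname{F^g}}
\newcommand{\Fc}{\operatorname{F^c}}
\newcommand{\Pc}{\operatorname{P^c}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\halt}{\mathsf{stop}}
\newcommand{\gR}{{\vartriangleright}}
\newcommand{\gL}{{\vartriangleleft}}
\newcommand{\cR}{{\blacktriangleright}}
\newcommand{\cL}{{\blacktriangleleft}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

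\title{Separating Fixpoint Logics and Automata on~Data~Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We compare the $\mu$-calculus on finite data words with data automata.
Colcombet and Manuel translated its bounded-reversal fragment BR into the $\nu$-fragment, and the $\nu$-fragment into data automata.
We prove unconditionally that data automata are strictly stronger.
One of their languages is not definable even in the full calculus.
Another one, whose complement is also recognised by a data automaton, is not definable in the alternation-free fragment.
We further show that every additional reversal increases the expressive power of BR, with witnesses in two-variable logic, and that BR is strictly smaller than the intersection of the $\mu$- and the $\nu$-fragment.
The proofs turn formulae into two-party protocols whose cost depends only on the number of data values that the parties share.
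\end{abstract}

\section{Introduction}

A log of a system with unboundedly many users, sessions or files can be read as a data word: each position carries a letter from a finite alphabet and an identifier from an infinite set.
One can move through such a word globally, to the next or previous position, or within a class, to the next or previous position with the same identifier.
Data automata \cite{BDMSS} are a central decidable model for this setting.
They were introduced to decide two-variable logic $\FO$, and they also capture the temporal logic of \cite{KSZ}.
They are nondeterministic and not closed under complement.
It is therefore natural to ask how much of their power a navigational logic can reach.

Colcombet and Manuel \cite{CM14,CM15} approached this question through the modal $\mu$-calculus $\Lmu$ over the four moves.
The full calculus is undecidable, and so is the fragment $\MU$ with least fixpoints only.
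The fragment $\NU$ with greatest fixpoints only is decidable.
Inside it they found two classes that are closed under complement.
BMA bounds the number of switches between global and class moves, and $\BR$ bounds the number of reversals between future and past moves.
They obtained the inclusions
\[
  \FO\subseteq \text{Data-LTL}\subseteq \mathrm{BMA}\subseteq\BR\subseteq\NU\subseteq\DA ,
\]
where $\DA$ is the class of languages of data automata.
They also proved that the levels of BMA form a strict hierarchy and that BMA is weaker than $\BR$.
Three questions about the upper end of the chain have, to our knowledge, remained open.
Is $\NU$ all of $\DA$?
Do the levels $\BR_k$ of $\BR$ form a strict hierarchy?
Is $\BR$ the largest subclass of $\NU$ that is closed under complement, that is, does it equal $\MU\cap\NU$?

\paragraph{Contributions.}
We answer all three questions by proving
\[
 \BR_1\subsetneq\BR_2\subsetneq\dots\subsetneq\BR\subsetneq\MU\cap\NU\subsetneq\DA\cap\coDA
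 \quad\text{and}\quad \DA\not\subseteq\Lmu .
\]
In particular $\NU\subsetneq\DA$.
All witnesses are explicit, and none needs more than six letters.

We first cut a data word into two halves, which share $n$ data values, and give each half to one player.
We bound the communication needed to evaluate a formula in terms of $n$ alone (Section~\ref{sec:protocols}).
The difficulty is that the number of fixpoint iterations grows with the length of the word, which is not bounded in $n$.

We then prove a lower bound for chasing two pointers in opposite phase.
It holds even when each message is longer than the number of possible pointer values by any constant factor.
This separates consecutive levels of $\BR$ (Section~\ref{sec:hierarchy}).
As the witnesses lie in $\FO$, the hierarchy is also strict inside $\FO$, Data-LTL and BMA.
A single language in $\MU\cap\NU$ contains the hard instances for all levels (Section~\ref{sec:walks}).

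Finally, we separate data automata from the calculus using satisfiability of clauses and of linear equations (Section~\ref{sec:automata}).
Figure~\ref{fig:overview} lists the results.
We do not determine whether $\DA\cap\coDA$ is contained in the full calculus.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
Class & Protocol & Misses a language of\\ \hline
$\BR_k$ & $k$ rounds of $O(n)$ bits & $\FO\cap\BR_{k+1}$\\
$\BR$ & $O(1)$ rounds of $O(n)$ bits & $\MU\cap\NU$\\
$\AF$ & $O(n\log n)$ bits & $\DA\cap\coDA$\\
$\Lmu$ & $n^{O(1)}$ bits & $\DA$
\end{tabular}
\caption{Protocols for the fragments and the resulting separations. The alternation-free fragment $\AF$ contains $\MU$ and $\NU$.}
\label{fig:overview}
\end{figure}

\paragraph{Related Work.}
The word problem of data automata is NP-complete \cite{BS}, whereas a fixed formula can be evaluated in polynomial time.
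Our separation of $\DA$ from $\Lmu$ replaces this comparison, which needs $\mathrm{P}\neq\mathrm{NP}$, by an unconditional one.
The lower bounds of \cite{CM15} use combinatorial expressions and concern BMA.
Communication arguments for data words go back at least to \cite{NSV}, and protocols over infinite alphabets are studied as a model of regularity in \cite{YBLS}.
For pictures, Kari and Moore \cite{KM} showed that alternating four-way automata and tiling systems are incomparable.

Pointer chasing is the standard tool for separating rounds of communication \cite{NW}.
Ponzio, Radhakrishnan and Venkatesh \cite{PRV} proved superlinear bounds for it by entropy arguments, and our Lemma~\ref{lem:entropy} is of that kind.
They also showed that the version with a one-bit answer becomes superlinear only when about half of the rounds are removed.
We need a gap between consecutive numbers of rounds, and obtain it from two chains and an inner product.
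The rank computation in Section~\ref{sec:automata} is the lattice method of Lov\'asz and Saks \cite{LS}.
The treatment of cycles in Section~\ref{sec:walks} rests on Sipser's observation about deterministic computations \cite{Sipser}, which was applied to data words in \cite{MMP}.

\paragraph{Example.}
Suppose that $\mathit{login}$ and $\mathit{revoke}$ events carry user names, while $\mathit{open}$ and $\mathit{read}$ events carry file names.
An auditor looks for a read of a file that was opened directly after the login of a user who is later revoked:
\[
 \Fg\bigl(\mathit{read}\wedge\Pc(\mathit{open}\wedge\Yg(\mathit{login}\wedge\Fc\mathit{revoke}))\bigr).
\]
Here $\Fg$ searches the future, $\Yg$ moves one step back, and $\Fc$ and $\Pc$ search the future and the past of the current class.
The formula looks forward, backward and forward again, so it belongs to $\BR_3$.
Without data, such nesting never adds expressive power.
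With data, Theorem~\ref{thm:hierarchy} shows that formulae built from these operators and $\Xg$ can need arbitrarily many reversals, even if fixpoints may be used to rewrite them.

\section{Preliminaries}

Logarithms are to base 2, and bit vectors are ordered componentwise.

\subsubsection{Data Words and Data Automata.}
Let $\Sigma$ be a finite alphabet and $\Delta$ an infinite set of data values.
A \emph{data word} is an element of $(\Sigma\times\Delta)^+$.
A \emph{class} is the set of all positions with one data value.
The \emph{class successor} of a position is the next position of its class, if there is one, and the \emph{class predecessor} is the previous one.

A \emph{data automaton} consists of a nondeterministic letter-to-letter transducer and a finite automaton, called the class automaton.
It accepts a data word if the transducer, reading the letters, has an output whose restriction to each class is accepted by the class automaton.
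We write $\DA$ for the class of languages so accepted and $\coDA$ for the class of their complements.

\subsubsection{Fixpoint Logic.}
The formulae of $\Lmu$ are given by
\[
 \varphi::= p\mid\neg p\mid Z\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid \mathrm{M}\,\varphi\mid\mu Z.\varphi\mid\nu Z.\varphi ,
\]
where $Z$ is a variable and $\mathrm{M}\in\{\Xg,\Xc,\Yg,\Yc\}$.
The four modalities require that the successor, class successor, predecessor or class predecessor, respectively, exists and satisfies $\varphi$.
An atom $p$ is a letter, or says that the position is the first or last of the word ($\first$, $\last$), that it is the first or last of its class, or that its successor or predecessor has the same data value.

A \emph{valuation} $V$ maps variables to sets of positions.
The set $\sem{\varphi}_V$ of positions satisfying $\varphi$ is defined as usual and is monotone in $V$.
A sentence defines the language of data words whose first position satisfies it.
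We use the abbreviations
\[
 \Fg\varphi=\mu Z.(\varphi\vee\Xg Z),\quad
 \Fc\varphi=\mu Z.(\varphi\vee\Xc Z),\quad
 \Pc\varphi=\mu Z.(\varphi\vee\Yc Z).
\]
Since words are finite, $\mu$ can be replaced by $\nu$ in all three.

A \emph{$\mu$-formula} contains no $\nu$, and a \emph{$\nu$-formula} contains no $\mu$.
A \emph{future formula} uses no modalities but $\Xg,\Xc$, and a \emph{past formula} none but $\Yg,\Yc$.

\begin{definition}[Fragments]
$\MU$ and $\NU$ consist of the sentences that are $\mu$-formulae and $\nu$-formulae, respectively.
$\BR_1$ consists of the future sentences and the past sentences.
A sentence of $\BR_{k+1}$ is obtained from a future or a past formula by substituting sentences of $\BR_k$ for its free variables, and $\BR=\bigcup_k\BR_k$.
The fragment $\AF$ is built like $\BR$, from $\mu$- and $\nu$-formulae in place of future and past formulae.
\end{definition}

The same names denote the corresponding classes of languages.
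$\FO$ is two-variable first-order logic with the letters, order, successor and data equality.

\begin{proposition}[\cite{CM14,CM15}]\label{prp:known}
$\BR\subseteq\NU\subseteq\DA$.
\end{proposition}

The dual of a modality is definable; for instance, the dual of $\Xg$ maps $\varphi$ to $\last\vee\Xg\varphi$.
Hence complementation preserves $\BR$ and exchanges $\MU$ and $\NU$.
It follows that $\BR\subseteq\MU\cap\NU\subseteq\DA\cap\coDA$.

\subsubsection{Protocols.}
All protocols are deterministic and have two players, Alice and Bob, of unlimited computational power.
At the end Alice determines the answer from her input and the messages.
The \emph{cost} is the maximal total number of bits sent.
In a \emph{$k$-round protocol with message length $\ell$}, both players simultaneously send $\ell$ bits in each of $k$ rounds.
A message depends on the input of the sender and on the earlier rounds.

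If the answer is appended to a protocol of cost $c$, its transcripts partition the inputs into at most $2^{c+1}$ rectangles with constant answer.
This gives the rank bound of \cite{MS}: if $M$ is the $0/1$-matrix of answers, or of negated answers, then
\begin{equation}\label{eq:rank}
 c\ \ge\ \log\operatorname{rank}_{\mathbb{R}}M-1 .
\end{equation}

\section{From Formulae to Protocols}\label{sec:protocols}

This section proves the upper bounds of Figure~\ref{fig:overview}.
We first describe the communication problem, and then isolate what one half of a word must know about the other.

Fix $n\ge2$ and partition $\Delta$ into a set $D$ of $n$ \emph{shared} values and two infinite sets $\Delta_A,\Delta_B$ of \emph{private} values.
A \emph{left input} is a data word over $D\cup\Delta_A$ that contains every shared value and ends with a private one.
A \emph{right input} is a data word over $D\cup\Delta_B$ that contains every shared value.
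In the \emph{split problem of width $n$} for a language $L$, Alice has a left input $u$, Bob has a right input $v$, and they must decide whether $uv\in L$.

\begin{theorem}[Protocols]\label{thm:protocols}
The split problem of width $n$ for a fixed language $L$ has
\begin{enumerate}[(a)]
\item a $k$-round protocol with message length $O(n)$ if $L\in\BR_k$,
\item a protocol of cost $O(n\log n)$ if $L\in\AF$, and
\item a protocol of cost $n^{O(1)}$ if $L\in\Lmu$.
\end{enumerate}
\end{theorem}

The \emph{ports} of $u$ are its last position and the last occurrence of each shared value.
The ports of $v$ are its first position and the first occurrence of each shared value.
Each half has $n+1$ ports, indexed by $D$ and one further symbol.
A move in $uv$ crosses the cut only between ports with the same index.
Moreover, each player can evaluate all atoms on their own half.
We write $V|_u$ and $V|_v$ for the restrictions of a valuation on $uv$ to the two halves.

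\begin{lemma}[Summaries]\label{lem:summary}
For every formula $\varphi$ there is a constant $c$, and for every $n\ge 2$ a number $m\le cn$, such that the following holds.
For all inputs $u,v$ of width $n$ there is a monotone map $s$ from valuations to $\{0,1\}^m$ with these properties.
\begin{enumerate}[(S1)]
\item There are monotone maps $f_u$ and $f_v$, into sets of positions of $u$ and of $v$, with
\[
 \sem{\varphi}_V=f_u(V|_u,s(V))\cup f_v(V|_v,s(V)).
\]
The map $f_u$ does not depend on $v$, and $f_v$ does not depend on $u$.
\item If Alice knows $u,V|_u$ and Bob knows $v,V|_v$, then both can learn $s(V)$ by a protocol of cost at most $n^c$.
\item If $\varphi$ is a past formula, then $s(V)$ is determined by $u$ and $V|_u$.
If $\varphi$ is a future formula, then $s(V)$ is determined by $v$ and $V|_v$.
\end{enumerate}
\end{lemma}

The \emph{summary} $s(V)$ records truth values at the ports.
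To evaluate a fixpoint, the players freeze the summary, solve their halves without communication, and recompute the summary.
It can change only $m$ times.
The complete proof is in Appendix~\ref{apx:protocols}.

\begin{proof}[Theorem~\ref{thm:protocols}]
In each case we let both players learn which of their own positions satisfy the sentence.
Alice then inspects her first position.
Part (c) is immediate from (S1) and (S2).

For (a), we use induction on $k$.
Let the sentence arise by substitution into a future or past formula $\psi$.
The players first run the $(k-1)$-round protocols for the substituted sentences in parallel; there are none if $k=1$.
They now know $V|_u$ and $V|_v$ for the valuation $V$ that these sentences define.
By (S3), one of them can compute the summary of $\psi$, and sends it in round $k$.
By (S1), both can then evaluate $\psi$ on their halves.

For (b), it suffices to evaluate a $\mu$- or $\nu$-formula under a valuation that each player knows on their own half, since a sentence of $\AF$ is composed of a fixed number of such formulae.
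By Beki\'c's principle (see \cite{AN}), the value of a $\mu$-formula is a component of the least solution of a finite system of equations $Z_i=\vartheta_i$.
Here each $\vartheta_i$ is an atom, a negated atom, a free variable, $Z_j\wedge Z_l$, $Z_j\vee Z_l$ or $\mathrm{M}\,Z_j$.
Call a statement ``position $x$ belongs to $Z_i$'' a \emph{fact}.

The players take turns.
In a turn, a player derives all facts about their half that follow from the equations and the facts announced so far, and announces the new facts about their ports.
They stop after two consecutive turns without an announcement.
All derived facts belong to the least solution, and at the end they are closed under the equations.
So they form the least solution.
There are $O(n)$ facts about ports.
Each is announced at most once, with $O(\log n)$ bits, and there are $O(n)$ turns.
For a $\nu$-formula the players evaluate the dual $\mu$-formula under the complemented valuation.
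\qed
\end{proof}

\section{The Reversal Hierarchy is Strict}\label{sec:hierarchy}

We now show that no level of $\BR$ can simulate the next one.
We first prove a lower bound for $k$-round protocols and then encode its instances as data words.

\begin{theorem}[Hierarchy]\label{thm:hierarchy}
For every $k\ge1$ there is a language over six letters that belongs to $\FO$ and to $\BR_{k+1}$ but not to $\BR_k$.
\end{theorem}

\subsection{Chasing Two Pointers}

Let $G=\mathbb{F}_2^q$ and $N=2^q$, and let $\langle\cdot,\cdot\rangle$ be the standard bilinear form on $G$.
In the problem $\mathrm{Chase}_{r,N}$, Alice has a tuple $a=(a_1,\dots,a_r)$ of maps $G\to G$, and Bob has such a tuple $b=(b_1,\dots,b_r)$.
Put
\[
 x_0=y_0=0,\qquad x_j=a_j(y_{j-1}),\qquad y_j=b_j(x_{j-1})\qquad(1\le j\le r).
\]
The required answer is $\langle x_r,y_r\rangle$.
It can be found in $r$ rounds by exchanging $x_j$ and $y_j$ in round $j$.

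\begin{lemma}[Two pointers]\label{lem:chase}
For all integers $k,C\ge1$ and all sufficiently large $N=2^q$, the problem $\mathrm{Chase}_{k+1,N}$ has no $k$-round protocol with message length $CN$.
\end{lemma}

Let $\mathcal{S}$ be a nonempty set of $r$-tuples of maps $G\to G$.
Its \emph{density} is $|\mathcal{S}|/N^{rN}$.
A value $z'$ is \emph{popular} for $(j,z)$ in $\mathcal{S}$ if at least $|\mathcal{S}|/N^2$ of its members have a $j$-th map that sends $z$ to $z'$.
We call $(j,z)$ \emph{$\eta$-rich} in $\mathcal{S}$ if it has at least $\eta N$ popular values.

\begin{lemma}\label{lem:entropy}
For all $\delta\ge0$ and $\gamma>0$ there is $\eta>0$ such that the following holds for all $N$, $r$ and $j\le r$.
If $\mathcal{S}$ has density at least $2^{-\delta N}$, then there are fewer than $\gamma N$ elements $z\in G$ for which $(j,z)$ is not $\eta$-rich in $\mathcal{S}$.
\end{lemma}

This follows from subadditivity of entropy, see Appendix~\ref{apx:hierarchy}.

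\begin{proof}[Lemma~\ref{lem:chase}]
Suppose there is such a protocol.
For $j=0,\dots,k$ we find constants $\delta_j\ge0$ and $\eta_j>0$, which do not depend on $N$, and sets $\mathcal{A},\mathcal{B}$ of inputs of Alice and Bob with the following properties.
\begin{enumerate}[(P1)]
\item Both sets have density at least $2^{-\delta_jN}$.
\item The messages of the first $j$ rounds and the pointers $x_j,y_j$ are constant on $\mathcal{A}\times\mathcal{B}$.
\item $(j+1,y_j)$ is $\eta_j$-rich in $\mathcal{A}$, and $(j+1,x_j)$ is $\eta_j$-rich in $\mathcal{B}$.
\end{enumerate}
For $j=0$ take all inputs, $\delta_0=0$ and $\eta_0=1$.

Assume the properties for some $j<k$.
Let $P_A$ and $P_B$ be the two sets of popular values in (P3).
By (P2), Alice's message in round $j+1$ depends only on her input, as long as the inputs lie in $\mathcal{A}\times\mathcal{B}$.
For $x\in P_A$, partition $\{a\in\mathcal{A}\mid a_{j+1}(y_j)=x\}$ according to this message, and let $\mathcal{A}_x$ be a largest part.
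Define $\mathcal{B}_y$ for $y\in P_B$ in the same way.
All these sets have density at least
\[
 2^{-\delta_jN}\cdot N^{-2}\cdot2^{-CN}\ \ge\ 2^{-\delta_{j+1}N},\qquad\text{where }\delta_{j+1}=\delta_j+C+2 .
\]
Let $\eta_{j+1}$ be given by Lemma~\ref{lem:entropy} for $\delta_{j+1}$ and $\gamma=\eta_j/2$.

For each $x\in P_A$, fewer than $\eta_jN/2\le|P_B|/2$ elements $y$ are such that $(j+2,y)$ is not $\eta_{j+1}$-rich in $\mathcal{A}_x$.
This rules out fewer than half of the pairs in $P_A\times P_B$.
Symmetrically, for fewer than half of the pairs, $(j+2,x)$ is not $\eta_{j+1}$-rich in $\mathcal{B}_y$.
So some pair $(x,y)$ avoids both failures.
On $\mathcal{A}_x\times\mathcal{B}_y$ we have $x_{j+1}=x$ and $y_{j+1}=y$, and (P1)--(P3) hold for $j+1$.

Now let $j=k$, and let $P_A,P_B$ again be the sets of popular values.
For $x\in P_A$ fix an input $a\in\mathcal{A}$ with $a_{k+1}(y_k)=x$.
By (P2), Alice gives the same answer for all $b\in\mathcal{B}$, while $y_{k+1}$ takes every value in $P_B$.
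Hence $\langle x,\cdot\rangle$ is constant on $P_B$.
For any $y\in P_B$, the sets $P_A$ and $P_B+y$ therefore span orthogonal subspaces.
This gives $\eta_k^2N^2\le|P_A|\,|P_B|\le N$, which is false for large $N$.
\qed
\end{proof}

\subsection{From Pointers to Data Words}\label{ssc:words}

Let $r\ge2$.
We use the letters $\gR,\gL,\cR,\cL,\ask,\halt$ and distinct data values $d^j_z,e^j_z$ for $1\le j\le r$ and $z\in G$.
The values $d^r_z$ are private to Alice, and the other $(2r-1)N$ values are shared.
Each occurrence of $*$ stands for a new private value.
Products denote concatenation in some fixed order, and $x,y,z$ range over $G$.
Alice's tuple is encoded by $u_a=u_1u_2u_3u_4u_5u_6$, where
\begin{align*}
 u_1&=(\gR,*)(\cR,d^1_{a_1(0)}),&
 u_2&=\prod_{\langle x,y\rangle=1}(\ask,d^r_x)(\halt,e^r_y),\\
 u_3&=\prod_z(\halt,d^r_z)(\halt,e^r_z),&
 u_4&=\prod_y(\cL,d^r_{a_r(y)})(\gL,e^{r-1}_y),\\
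 u_5&=\prod_{1<j<r}\prod_y(\gR,e^{j-1}_y)(\cR,d^j_{a_j(y)}),&
 u_6&=\Bigl(\prod_{j<r}\prod_x(\cR,d^j_x)\Bigr)(\halt,*).
\end{align*}
Bob's tuple is encoded by
\[
 v_b=\Bigl(\prod_{j\le r}\prod_y(\cL,e^j_y)\Bigr)
     \Bigl(\prod_{1<j\le r}\prod_x(\cL,e^j_{b_j(x)})(\gL,d^{j-1}_x)\Bigr)
     (\cL,e^1_{b_1(0)})(\gL,*).
\]
These are a left and a right input of width $(2r-1)N$.
The classes of $u_av_b$ have the following shapes.
\begin{enumerate}[(C1)]
\item For $j<r$, the class of $d^j_x$ consists of positions labelled $\cR$ in $u_a$ and of one position in $v_b$.
That position is labelled $\gL$, and its predecessor is $(\cL,e^{j+1}_{b_{j+1}(x)})$.
\item For $j<r$, the class of $e^j_y$ consists of one position in $u_a$ and of positions labelled $\cL$ in $v_b$.
If $j<r-1$, the former is labelled $\gR$ and its successor is $(\cR,d^{j+1}_{a_{j+1}(y)})$.
If $j=r-1$, it is labelled $\gL$ and its predecessor is $(\cL,d^r_{a_r(y)})$.
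\item The class of $d^r_z$, and likewise that of $e^r_z$, consists of its positions in $u_2$, then one position labelled $\halt$ in $u_3$, and then positions labelled $\cL$.
\end{enumerate}

Call a language $L$ \emph{$r$-faithful} if, for all $N$, $a$ and $b$, we have $u_av_b\in L$ exactly when $\langle x_r,y_r\rangle=1$.

\begin{lemma}\label{lem:faithful}
No $(k+1)$-faithful language belongs to $\BR_k$.
\end{lemma}

\begin{proof}
Otherwise Theorem~\ref{thm:protocols}(a), applied to $u_a$ and $v_b$, gives $k$-round protocols for $\mathrm{Chase}_{k+1,N}$ with message length $O((2k+1)N)$.
This contradicts Lemma~\ref{lem:chase}.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:hierarchy}]
Let $r=k+1$ and define
\begin{align*}
 \alpha_1&=\Pc\Yg\first, & \alpha_j&=\Pc\Yg(\gR\wedge\beta_{j-1})\quad(1<j<r),\\
 \beta_1&=\Fc\Xg\last, & \beta_j&=\Fc\Xg(\gL\wedge\alpha_{j-1})\quad(1<j\le r),\\
 \alpha_r&=\Fc\Xg(\gL\wedge\beta_{r-1}), & \theta_r&=\Fg(\ask\wedge\alpha_r\wedge\Xg\beta_r).
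\end{align*}
For $j<r$ we have $\alpha_j,\beta_j\in\BR_j$.
The sentence $\theta_r$ is a future formula in $\alpha_{r-1}$ and $\beta_{r-1}$, so $\theta_r\in\BR_r$.
Each operator used translates into $\FO$ with one quantifier.
For example, $\Fc\varphi$ holds at $i$ iff some $i'\ge i$ with the same data value satisfies $\varphi$.

On $u_av_b$, induction on $j$ using (C1) and (C2) shows the following.
For $j<r$, the formula $\alpha_j$ holds only within the class of $d^j_{x_j}$, and it holds at the position of that class in $v_b$.
For $j\le r$, the formula $\beta_j$ holds only within the class of $e^j_{y_j}$, and it holds at all positions of that class in $u_a$.
Consequently $\gL\wedge\beta_{r-1}$ holds at exactly one position, which lies in $u_4$ and whose predecessor carries $d^r_{x_r}$.
So a position of $u_2$ satisfies $\alpha_r$ iff it carries $d^r_{x_r}$, and it satisfies $\beta_r$ iff it carries $e^r_{y_r}$.

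Thus $\theta_r$ holds iff $u_2$ lists the pair $(x_r,y_r)$, that is, iff $\langle x_r,y_r\rangle=1$.
Its language is $r$-faithful, and Lemma~\ref{lem:faithful} applies.
\qed
\end{proof}

\section{Unbounded Reversals in $\MU\cap\NU$}\label{sec:walks}

We next look for one language that is $r$-faithful for all $r$.
A least fixpoint can follow the pointers for any number of steps.
To obtain a greatest fixpoint for the same language, we must make sure that cycles do no harm, on all data words and not just on the encodings.

\begin{theorem}\label{thm:walks}
$\BR\subsetneq\MU\cap\NU$.
\end{theorem}

Read $\gR,\gL,\cR,\cL$ as arrows to the successor, predecessor, class successor and class predecessor, provided that this position exists.
Every position then has at most one outgoing arrow, and a position labelled $\halt$ has none.
Let
\[
 \rho(Z)=\first\vee\last\vee\Yg(\gR\wedge Z)\vee\Xg(\gL\wedge Z)\vee\Yc(\cR\wedge Z)\vee\Xc(\cL\wedge Z).
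\]
The sentence $\mu Z.\rho(Z)$ holds at the positions that can be reached along arrows from the first or the last position.

\begin{lemma}\label{lem:cycles}
In every data word, $\mu Z.\rho(Z)$ and $\nu Z.\rho(Z)$ agree at all positions labelled $\halt$.
\end{lemma}

\begin{proof}
Let $E$ be the set of positions in the greatest but not in the least fixpoint.
A position of $E$ is neither first nor last, so it receives an arrow from a position in the greatest fixpoint.
That position cannot be in the least fixpoint, so it is in $E$ too.
Going backwards in the finite set $E$, we see that each of its positions is reachable from a cycle of arrows.
Outgoing arrows are unique, so no path leaves a cycle.
Hence each position of $E$ lies on a cycle and is not labelled $\halt$.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:walks}]
The inclusion follows from Proposition~\ref{prp:known}.
Let $L$ be defined by
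\[
 \Fg(\ask\wedge\chi\wedge\Xg\chi),\qquad\text{where }\chi=\Fc(\halt\wedge\mu Z.\rho(Z)).
\]
This sentence is in $\MU$.
By Lemma~\ref{lem:cycles} and the remark on $\Fg$ and $\Fc$, replacing every $\mu$ by $\nu$ preserves its meaning.
So $L\in\MU\cap\NU$.

Consider $u_av_b$ for any $r\ge2$.
The path from the first position enters the class of $d^1_{x_1}$, and the path from the last position enters that of $e^1_{y_1}$.
Let $j<r$.
By (C1), a path in the class of $d^j_{x_j}$ goes on to the class of $e^{j+1}_{y_{j+1}}$.
By (C2), a path in the class of $e^j_{y_j}$ goes on to that of $d^{j+1}_{x_{j+1}}$.
By (C3), the two paths end at the positions of $u_3$ that carry $d^r_{x_r}$ and $e^r_{y_r}$.
They meet no other position labelled $\halt$.

Therefore $\chi$ holds at a position of $u_2$ iff it carries one of these two values.
So $L$ is $r$-faithful for every $r\ge2$, and by Lemma~\ref{lem:faithful} it lies in no $\BR_k$.
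\qed
\end{proof}

\section{Data Automata Beyond Fixpoint Logic}\label{sec:automata}

It remains to compare the calculus with data automata.
An automaton can guess one bit for each data value and then check any number of constraints on these bits.
We use two kinds of constraints.

\begin{theorem}[Separation]\label{thm:automata}
Over three letters, $\DA\not\subseteq\Lmu$ and $\DA\cap\coDA\not\subseteq\AF$.
\end{theorem}

Let $\Sigma=\{0,1,\#\}$.
A \emph{block} of a data word is a maximal, possibly empty, factor without $\#$ together with a $\#$ that follows it.
Positions after the last $\#$ belong to no block.
A \emph{literal} is a position $(i,d)$ with $i\in\{0,1\}$.
It is \emph{true} under an assignment $\sigma:\Delta\to\{0,1\}$ if $\sigma(d)=i$.
Let $L_\vee$ consist of the words for which some assignment makes at least one literal true in every block.
Let $L_\oplus$ consist of those for which some assignment makes an odd number of literals true in every block.

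\begin{lemma}\label{lem:member}
$L_\vee\in\DA$ and $L_\oplus\in\DA\cap\coDA$.
\end{lemma}

\begin{proof}
For both languages, the transducer guesses and outputs a bit at each position, and checks the condition on every block.
The class automaton verifies that the bit is constant on each class.

For the complement of $L_\oplus$, observe that a block imposes a linear equation over $\mathbb{F}_2$.
The sum of $\sigma(d)$ over its literals $(i,d)$ must equal the number of its letters $0$ and $\#$.
A linear system is unsolvable iff some of its equations add up to $0=1$.
The transducer therefore guesses a set of blocks, checks that they contain an odd total number of letters $0$ and $\#$, and marks their literals.
The class automaton checks that each class has an even number of marks.
\qed
\end{proof}

\begin{lemma}\label{lem:lower}
Every protocol for the split problem of width $n$ has cost at least $2^n-1$ in the case of $L_\vee$, and at least $\lfloor n^2/4\rfloor-1$ in the case of $L_\oplus$.
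\end{lemma}

\begin{proof}
Let $D=\{d_1,\dots,d_n\}$ and identify assignments on $D$ with vectors in $\mathbb{F}_2^n$.
Each player starts with the blocks $(0,d_i)(1,d_i)(\#,*)$ for $i=1,\dots,n$.
They contain all shared values and hold under every assignment in both readings.
All further blocks also end with $(\#,*)$.

For $L_\vee$, the block $(1-z_1,d_1)\dots(1-z_n,d_n)(\#,*)$ excludes exactly the vector $z$.
So each player can describe an arbitrary set of vectors, and the word is in $L_\vee$ iff the two sets $S,T$ intersect.
The matrix of negated answers has entry $1$ iff $S\subseteq\mathbb{F}_2^n\setminus T$.
After reordering rows and columns it is unitriangular, so its rank is $2^{2^n}$.
The first bound follows from \eqref{eq:rank}.

For $L_\oplus$, the literals $(1,d_i)$ for $i\in I$ express $\sum_{i\in I}z_i=1$.
Adding $(0,d_1)(1,d_1)$ to the block changes the right-hand side to $0$.
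So each player can describe any member of the lattice $\mathcal{F}$ of affine subspaces of $\mathbb{F}_2^n$, including $\emptyset$.
The matrix $M$ of negated answers has $M[S,T]=1$ iff $S\cap T=\emptyset$.

Let $m(W)$ be the value of the M\"obius function of $\mathcal{F}$ at $(\emptyset,W)$.
By its defining recurrence,
\[
 M[S,T]=\sum_{W\in\mathcal{F},\ W\subseteq S\cap T}m(W).
\]
Hence $M=J^{\top}\operatorname{diag}(m)\,J$, where $J[W,S]=1$ if $W\subseteq S$ and $J[W,S]=0$ otherwise.
The matrix $J$ is unitriangular in a suitable order.
The lattice $\mathcal{F}$ is geometric, and the M\"obius function of a finite geometric lattice is nonzero on every interval \cite{Rota}.
So $M$ has rank $|\mathcal{F}|$.
The graphs of the linear maps from $\mathbb{F}_2^{\lfloor n/2\rfloor}$ to $\mathbb{F}_2^{\lceil n/2\rceil}$ are $2^{\lfloor n^2/4\rfloor}$ distinct members of $\mathcal{F}$.
The second bound follows from \eqref{eq:rank}.
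\qed
\end{proof}

By Theorem~\ref{thm:protocols}(b) and (c), these bounds give $L_\oplus\notin\AF$ and $L_\vee\notin\Lmu$.
Together with Lemma~\ref{lem:member} this proves Theorem~\ref{thm:automata}.
Since $\NU\subseteq\AF$, Proposition~\ref{prp:known} yields the remaining strict inclusions.

\begin{corollary}
$\NU\subsetneq\DA$ and $\MU\cap\NU\subsetneq\DA\cap\coDA$.
\end{corollary}

\newpage
\appendix

\section{From Formulae to Protocols}\label{apx:protocols}

\begin{proof}[Summaries (Lemma~\ref{lem:summary})]
We use induction on the formula.
Atoms, negated atoms and variables can be evaluated on each half separately, so $m=0$ suffices.
For a conjunction or disjunction, concatenate the two summaries and take the intersection or union of the local maps.
This preserves (S1)--(S3).

\emph{Modalities.}
Let $s,f_u,f_v$ be given for $\varphi$, and let $\mathrm{M}$ be a past modality.
The summary of $\mathrm{M}\,\varphi$ is $s(V)$ followed by the $n+1$ truth values of $\varphi$ at the ports of $u$.
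It is monotone in $V$.
The new local maps apply $\mathrm{M}$ within each half to the value of $f_u$ or $f_v$.
The map for $v$ also includes each port whose $\mathrm{M}$-neighbour lies in $u$ and has its appended bit set.
Both maps are monotone and satisfy (S1).
Alice can compute the appended bits from $f_u(V|_u,s(V))$, which gives (S2) and (S3).
Future modalities are symmetric.

\emph{Fixpoints.}
Consider $\mu Z.\varphi$, and let $s,f_u,f_v$ and $m$ be given for $\varphi$.
We write $(X,V)$ for the valuation that extends $V$ by $Z\mapsto X$.
For $t\in\{0,1\}^m$, let $h_u(V|_u,t)$ be the least fixpoint of
\[
 X\mapsto f_u((X,V|_u),t)
\]
on sets of positions of $u$, and define $h_v$ likewise.
These are the new local maps.
They are monotone, and each depends on one half only.
The new summary is $V\mapsto s(\sem{\mu Z.\varphi}_V,V)$, which is monotone and has length $m$.

Fix $V$ and put
\[
 K=\sem{\mu Z.\varphi}_V,\qquad t^*=s(K,V),\qquad H(t)=h_u(V|_u,t)\cup h_v(V|_v,t).
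\]
We make two observations.
\begin{enumerate}[(i)]
\item If $t\le t^*$, then $H(t)\subseteq K$.
Indeed, (S1) for $\varphi$ gives
\[
 f_u((K|_u,V|_u),t)\subseteq f_u((K|_u,V|_u),t^*)=K|_u ,
\]
so $K|_u$ contains the least fixpoint $h_u(V|_u,t)$.
The same holds for $v$.
\item If $s(H(t),V)\le t$, then $K\subseteq H(t)$.
Indeed, (S1) and monotonicity give
\[
 \sem{\varphi}_{(H(t),V)}\subseteq f_u((H(t)|_u,V|_u),t)\cup f_v((H(t)|_v,V|_v),t)=H(t),
\]
so $H(t)$ contains the least fixpoint $K$.
\end{enumerate}
By (i) we have $H(t^*)\subseteq K$, and hence $s(H(t^*),V)\le t^*$.
By (ii) we get $H(t^*)=K$, which is (S1).

To compute $t^*$, start from the zero vector $t_0$ and put $t_{i+1}=s(H(t_i),V)$.
By monotonicity the sequence is nondecreasing, and by (i) it stays below $t^*$.
So $t_{i+1}=t_i$ for some $i\le m$.
For this $i$, (i) and (ii) give $H(t_i)=K$, and thus $t_i=t^*$.

Once the players know $t_i$, each of them can compute their half of $H(t_i)$.
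They then obtain $t_{i+1}$ by one run of the protocol for $\varphi$.
The cost is multiplied by at most $m+1=O(n)$, which proves (S2).
If $\varphi$ is a past formula, then by (S3) for $\varphi$ Alice can compute the whole sequence alone.
If it is a future formula, Bob can.
This proves (S3).

For $\nu Z.\varphi$, reverse all orders: use greatest local fixpoints and start from the all-ones vector.
\qed
\end{proof}

\section{The Reversal Hierarchy is Strict}\label{apx:hierarchy}

\begin{proof}[Lemma~\ref{lem:entropy}]
Choose $\eta>0$ with $\log(1/\eta)-2>\delta/\gamma$.
Draw a tuple uniformly from $\mathcal{S}$ and view it as $rN$ random variables with values in $G$, one for each pair of an index and an argument.
Their joint entropy is $\log|\mathcal{S}|\ge rNq-\delta N$, and each has entropy at most $q$.

Suppose $(j,z)$ is not $\eta$-rich.
It has at least one and fewer than $\eta N$ popular values.
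Its value is unpopular with probability at most $N\cdot N^{-2}=1/N$.
Conditioning on whether the value is popular bounds its entropy by
\[
 1+\log(\eta N)+q/N\ \le\ q-(\log(1/\eta)-2).
\]
If there are $B$ such arguments $z$, subadditivity gives $B\,(\log(1/\eta)-2)\le\delta N$.
Hence $B<\gamma N$.
\qed
\end{proof}

\end{document}
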